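\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\SR}{\operatorname{SR}}
\newcommand{\ASR}{\widetilde{\operatorname{SR}}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\aaa}{\mathbf a}
\newcommand{\bbb}{\mathbf b}
\newcommand{\ccc}{\mathbf c}

\begin{document}

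\title{On powers and restrictions of tensors of given slice rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slice rank method in combinatorics rests on the fact that slice rank can decay under Kronecker powers. We study the problem of how much decay is possible. The answer was known for tensors of slice rank two. We give it for complex tensors of every order and every slice rank: the decay found by Ellenberg and Gijswijt is the largest possible. We also prove that, over any infinite field, a tensor of order three and slice rank $s$ restricts to an $s\times s\times s$ tensor of slice rank $s$. The corresponding statement is false in every order at least five.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_1,\dots,V_d$ be finite dimensional vector spaces over a field $K$. A {\it tensor} of order $d$ is a multilinear form $T:V_1\times\cdots\times V_d\to K$. A {\it zero block} of $T$ is a tuple of subspaces $U_i\subset V_i$ such that $T$ vanishes on $U_1\times\cdots\times U_d$, and its {\it codimension} is $\sum_i\codim U_i$. The {\it slice rank} $\SR(T)$ is the least codimension of a zero block \cite{Tao,ST}. Write $T^{\boxtimes N}$ for the $N$-th Kronecker power of $T$, a tensor of order $d$ on the spaces $V_i^{\ot N}$. For $K=\BC$ the {\it asymptotic slice rank} is
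$$\ASR(T)=\lim_{N\to\infty}\SR(T^{\boxtimes N})^{1/N}.$$
The limit exists by \cite{CVZ}.

\begin{example}\label{matex}
When $d=2$, slice rank is matrix rank. A matrix of rank $s$ has Kronecker powers of rank $s^N$, and it has an invertible $s\times s$ submatrix.
\end{example}

\begin{example}\label{diagex}
For $d\geq 2$, the diagonal tensor $\sum_{k=1}^s x_{1,k}\cdots x_{d,k}$ has slice rank $s$ \cite{Tao}. Its powers are diagonal, so their slice ranks are $s^N$.
\end{example}

\begin{example}\label{polyex}
Let $d\geq3$, let each $V_i$ be $\BC[x]/(x^s)$, and let $P_{s,d}(f_1,\dots,f_d)$ be the coefficient of $x^{s-1}$ in $f_1\cdots f_d$. Then $P_{s,d}$ has slice rank $s$, while its asymptotic slice rank is
$$\Gamma_{s,d}:=\min_{0<\gamma\leq 1}\frac{1+\gamma+\cdots+\gamma^{s-1}}{\gamma^{(s-1)/d}}.$$
For instance $\Gamma_{2,3}=1.889\ldots$ and $\Gamma_{3,3}=2.755\ldots$.
\end{example}

Neither property in Example \ref{matex} survives as stated when $d\geq 3$. This article is about what replaces them.

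The decay in Example \ref{polyex} is the mechanism behind the cap set bound of Ellenberg-Gijswijt \cite{EG}, which followed Croot-Lev-Pach \cite{CLP} and was recast in terms of slice rank by Tao \cite{Tao}. Blasiak et al.\ \cite{BCCGNSU} related such decay to instability in geometric invariant theory. Christandl-Vrana-Zuiddam \cite{CVZ} expressed $\ASR$ through the entropies of marginals.

Costa-Dalai \cite{CD}, studying the limits of the method, proved over any field that a tensor of slice rank at least two has asymptotic slice rank at least $\Gamma_{2,d}$. Further gap theorems are in \cite{CGZ,GZ}. For general $s$, the best lower bound we know of comes from Derksen's $G$-stable rank \cite{Der}, which gives $\ASR(T)\geq\frac2d\SR(T)$ over $\BC$.

As for submatrices, Gowers found a tensor of order three and slice rank four all of whose $4\times4\times4$ coordinate subtensors have smaller slice rank, see \cite{Kar}. Karam \cite{Kar} proved that large slice rank forces a coordinate subtensor of bounded size and large slice rank. For subtensors of linear size see \cite{Lin}.

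One may instead allow all linear subspaces and insist that no slice rank be lost. Over an algebraically closed field, Draisma's noetherianity theorem \cite{Dra} shows that subspaces of dimension bounded in terms of $s$ and $d$ suffice, but it gives no value. For the analogous problem on cubic forms, Flavi-Gesmundo-Oneto-Ventura \cite{FGOV} gave an explicit value in the case of slice rank two.

\section{Results}

\begin{theorem}[Main Theorem]\label{powerthm}
Let $T$ be a complex tensor of order $d\geq3$ and slice rank $s\geq 1$. Then
$$\ASR(T)\geq\Gamma_{s,d}.$$
For every $s$ and $d$, equality holds for $T=P_{s,d}$.
\end{theorem}

The proof is given in \S\ref{powerpf}. The ratio $\Gamma_{s,3}/s$ decreases to a limit $\kappa=0.8414\ldots$, see \cite[\S4]{BCCGNSU}. We obtain:

\begin{corollary}
Every complex tensor of order three satisfies $\ASR(T)\geq\kappa\,\SR(T)$, and no larger constant has this property.
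\end{corollary}

A statement holds for {\it general} subspaces if it holds for all $K$-points of a nonempty Zariski open subset of the product of Grassmannians. Such points exist when $K$ is infinite. Slice rank is always computed over $K$ itself.

\begin{theorem}\label{restrthm}
Let $K$ be an infinite field and let $T:A\times B\times C\to K$ be a tensor. For general subspaces $A_1\subset A$, $B_1\subset B$, $C_1\subset C$ of any prescribed dimensions,
$$\SR(T|_{A_1\times B_1\times C_1})=\min\{\SR(T),\ \dim A_1,\ \dim B_1,\ \dim C_1\}.$$
In particular, if $\SR(T)=s$ then $T$ has an $s\times s\times s$ restriction of slice rank $s$.
\end{theorem}

\begin{remark}
Let $K$ be algebraically closed. By Theorem \ref{restrthm}, set-theoretic equations for slice rank at most $s$, in any format of order three, are obtained by pulling back those of the format $(s+1)\times(s+1)\times(s+1)$ along all triples of linear maps. No side can be shortened, as the slice rank is at most the length of each side.
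\end{remark}

Theorem \ref{restrthm} depends on a comparison of slice rank with the dimension of the image of a bilinear map.

\begin{proposition}\label{imageprop}
Let $K$ be infinite, let $T:A\times B\times C\to K$ be a tensor, and define $\mu:B\times C\to A^*$ by $\mu(b,c)=T(\cdot,b,c)$. Then $\SR(T)$ is at most the maximal rank of the differential of $\mu$. In particular, if $\SR(T)=\dim A$ then this differential is surjective at some point.
\end{proposition}

In higher order, general restrictions still preserve slice rank exactly, and the dimensions needed do not depend on the order. However they can exceed $s$.

\begin{theorem}\label{higherthm}
Let $K$ be infinite.
\begin{enumerate}
\item[(I)] If $T$ has any order and slice rank $s$, then its restriction to general subspaces of the $V_i$ of dimensions at least $\min\{\dim V_i,\lfloor (s+1)^2/4\rfloor\}$ has slice rank $s$.
\item[(II)] For every $d\geq5$ there is a tensor of order $d$ and slice rank nine all of whose $9\times\cdots\times9$ restrictions have slice rank at most eight.
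\end{enumerate}
\end{theorem}

Two cases are not settled here. Our proof of Theorem \ref{powerthm} uses Hermitian metrics and does not cover positive characteristic. For restrictions, order four remains open.

\begin{question}\label{fourq}
Does every complex tensor of order four and slice rank $s$ have an $s\times s\times s\times s$ restriction of slice rank $s$?
\end{question}

\subsection*{Overview}
In \S\ref{reviewsect} we state the earlier results that we use. In \S\ref{powerpf} we prove Theorem \ref{powerthm}. In \S\ref{restrpf} we prove Proposition \ref{imageprop}, Theorem \ref{restrthm} and Theorem \ref{higherthm}(I). In \S\ref{exsect} we prove Theorem \ref{higherthm}(II) and show that Proposition \ref{imageprop} fails in order four.

\section{Review of previous work}\label{reviewsect}

\subsection{Work of Christandl-Vrana-Zuiddam}
Let $K=\BC$, put $W_i=V_i^*$, and regard $T$ as an element of $W_1\ot\cdots\ot W_d$. Let $G=GL(W_1)\times\cdots\times GL(W_d)$ and fix Hermitian inner products on the $W_i$. The $i$-th {\it marginal} of a nonzero tensor $\psi$ is the positive semidefinite operator $\rho_i(\psi)$ on $W_i$ determined by
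$$\tr(\rho_i(\psi)X)=\langle X\psi,\psi\rangle/\langle\psi,\psi\rangle ,$$
where $X\in \operatorname{End}(W_i)$ acts on the $i$-th factor. Its eigenvalues form a probability distribution. We write $H$ for Shannon entropy in base two, and $H(\rho)$ for the entropy of the eigenvalues of $\rho$.

\begin{theorem}[{\cite[\S5]{CVZ}}]\label{cvzthm}
For $T\neq0$,
$$\log_2\ASR(T)=\min_\theta\ \sup_{g\in G}\ \sum_{i=1}^d\theta_iH(\rho_i(gT)),$$
where $\theta$ runs over the probability distributions on $\{1,\dots,d\}$.
\end{theorem}

By continuity, if $[\psi]$ lies in the closure of the projective orbit $G\cdot[T]$, then
\begin{equation}\label{cvzbound}
\log_2\ASR(T)\geq\min_iH(\rho_i(\psi)).
\end{equation}

\subsection{Distributions on a simplex}
The support of $P_{s,d}$ in the monomial bases is
$$\Omega_{s,d}=\{(j_1,\dots,j_d)\in\BZ_{\geq0}^d\mid j_1+\cdots+j_d=s-1\}.$$

\begin{theorem}[\cite{Nor,Peb,LS}]\label{distthm}
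For $d\geq3$ there is a probability distribution on $\Omega_{s,d}$ each of whose $d$ marginals has entropy $\log_2\Gamma_{s,d}$.
\end{theorem}

Each marginal is the truncated geometric distribution on $\{0,\dots,s-1\}$ with mean $(s-1)/d$. For $d=3$ this was conjectured by Kleinberg-Sawin-Speyer \cite{KSS} and proved by Norin and by Pebody. The general case is due to Lov\'asz-Sauermann.

\subsection{Varieties of matrices of bounded rank}
The next lemma goes back to Flanders \cite{Fla} for linear spaces, where it is the zero block in Atkinson's normal form \cite{Atk}. The version for varieties was applied to slice rank by Cohen-Moshkovitz \cite{CM} and Adiprasito-Kazhdan-Ziegler \cite{AKZ}. All varieties are taken over an algebraic closure $\overline K$. For $a\in A$, write $T(a)$ for the bilinear form $T(a,\cdot,\cdot)$.

\begin{lemma}\label{flanders}
Let $T:A\times B\times C\to K$ be a tensor. Let $X\subset A\ot\overline K$ be an irreducible closed subvariety whose $K$-points are dense, and let $r$ be the maximal rank of $T(a)$ for $a\in X$. Then $\SR(T)\leq\codim X+2r$.
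\end{lemma}

\begin{proof}
Choose a $K$-point $a\in X$ where the rank is $r$, and bases of $B$ and $C$ with
$$T(a)=\begin{pmatrix}\Id_r&0\\0&0\end{pmatrix}.$$
Since the $K$-points of $X$ are dense, its ideal is generated by polynomials over $K$. Thus its Zariski tangent space at $a$ comes from a subspace $A'\subset A$, and $\dim A'\geq\dim X$.

For $i,j>r$, the minor with rows $1,\dots,r,i$ and columns $1,\dots,r,j$ vanishes on $X$. Its differential at $a$ sends $a'$ to the $(i,j)$ entry of $T(a')$, so this entry is zero for all $a'\in A'$. Hence $A'$ and the left and right kernels of $T(a)$ form a zero block.
\end{proof}

\section{Proof of the Main Theorem}\label{powerpf}

Outline of the proof: in \S\ref{weightsect} we use the slice rank to bound the weights of $T$ under every one-parameter subgroup. In \S\ref{margsect} we turn this into a degeneration of $T$ whose marginals are at least as spread out as those of any given rational distribution on $\Omega_{s,d}$. In \S\ref{sharpsect} we conclude and check sharpness.

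\subsection{Weights}\label{weightsect}
Let $\SR(T)=s$, so that $n_i:=\dim W_i\geq s$. Let $\pi$ be a probability distribution on $\Omega_{s,d}$ with rational values, and let $N$ be a common denominator of these values. Let $p_1,\dots,p_d$ be the marginals of $\pi$, regarded as distributions on $\{0,\dots,n_i-1\}$. Let
$$\lambda_i=(\lambda_{i,0}\geq\lambda_{i,1}\geq\cdots)$$
be the partition of $N$ obtained by sorting $Np_i$.

\begin{lemma}\label{weightlem}
For each $i$, let $e_{i,0},\dots,e_{i,n_i-1}$ be a basis of $W_i$ and let $w_{i,0}\geq w_{i,1}\geq\cdots$ be real numbers. Let $m$ be the least value of $\sum_iw_{i,k_i}$ among the basis tensors $e_{1,k_1}\ot\cdots\ot e_{d,k_d}$ that occur in $T$. Then
$$Nm\leq\sum_{i,j}\lambda_{i,j}w_{i,j}.$$
\end{lemma}

\begin{proof}
Let $(j_1,\dots,j_d)\in\Omega_{s,d}$. The subspaces $\langle e_{i,0},\dots,e_{i,j_i-1}\rangle^\perp\subset V_i$ have total codimension $s-1$, so they do not form a zero block. Hence some basis tensor with $k_i\geq j_i$ for all $i$ occurs in $T$. This gives $m\leq\sum_iw_{i,j_i}$.

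Averaging with respect to $\pi$ gives $m\leq\sum_{i,j}p_i(j)w_{i,j}$. Since the $w_{i,j}$ are nonincreasing in $j$, sorting each $p_i$ into nonincreasing order does not decrease the right hand side.
\end{proof}

\subsection{Marginals}\label{margsect}
The next argument is a form of the shifting trick \cite{Ness} combined with the Kempf-Ness method \cite{KN}. Dualities of this kind between weights and marginals appear in \cite{Der,SDW}.

\begin{proposition}\label{majprop}
There is a point $[\psi]$ in the closure of $G\cdot[T]$ such that, for every $i$, the eigenvalues of $\rho_i(\psi)$ are majorized by $p_i$.
\end{proposition}

\begin{proof}
Let $S=S_{\lambda_1}W_1\ot\cdots\ot S_{\lambda_d}W_d$ be the product of the Schur modules, with its induced inner product. Let $S_0$ be the same inner product space with the trivial action of $G$. Thus $g\in G$ acts on $\Hom(S,S_0)$ by $\Phi\mapsto\Phi\circ g^{-1}$. Put
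$$v=T^{\ot N}\ot\Id\ \in\ (W_1\ot\cdots\ot W_d)^{\ot N}\ot\Hom(S,S_0).$$

Claim: $0\notin\overline{G\cdot v}$.

Otherwise the Hilbert-Mumford criterion gives a one-parameter subgroup of $G$ for which all weights occurring in $v$ are positive. Diagonalize it on each $W_i$, with weights $w_{i,0}\geq w_{i,1}\geq\cdots$. The least weight occurring in $T^{\ot N}$ is $Nm$, with $m$ as in Lemma \ref{weightlem}. The weights occurring in $\Id$ are the negatives of all the weights of $S$, and the largest weight of $S$ is $\sum_{i,j}\lambda_{i,j}w_{i,j}$. So the least weight occurring in $v$ is
$$Nm-\sum_{i,j}\lambda_{i,j}w_{i,j},$$
which is at most zero by Lemma \ref{weightlem}. This proves the claim.

Choose $v_0$ of least norm in $\overline{G\cdot v}$. By the claim $v_0\neq0$. The Segre-Veronese map is a closed embedding, so $v_0=\psi^{\ot N}\ot\Phi$ with $\Phi\neq 0$ and $[\psi]$ in the closure of $G\cdot[T]$.

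Let $X$ be a Hermitian operator on $W_i$, and let $X_S$ be the Hermitian operator by which it acts on $S$ as an element of the Lie algebra. The function $t\mapsto\log\|e^{tX}v_0\|$ has a minimum at $t=0$. The vanishing of its derivative says
$$N\tr(\rho_i(\psi)X)=\frac{\tr(\Phi^*\Phi X_S)}{\tr(\Phi^*\Phi)}.$$
The right hand side is at most the largest eigenvalue of $X_S$. If $X$ is an orthogonal projection of rank $k$, that eigenvalue is $\lambda_{i,0}+\cdots+\lambda_{i,k-1}$.

Take $X$ to be the projection onto the span of $k$ leading eigenvectors of $\rho_i(\psi)$. We find that the sum of the $k$ largest eigenvalues of $\rho_i(\psi)$ is at most the sum of the $k$ largest values of $p_i$. This holds for all $k$, as required.
\end{proof}

\subsection{Conclusion of the proof}\label{sharpsect}
Entropy is Schur concave, so Proposition \ref{majprop} and \eqref{cvzbound} give
$$\log_2\ASR(T)\geq\min_iH(p_i).$$
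Let $\pi$ tend to the distribution of Theorem \ref{distthm} through rational distributions. We obtain $\ASR(T)\geq\Gamma_{s,d}$.

It remains to check that $\SR(P_{s,d})=s$ and $\ASR(P_{s,d})\leq\Gamma_{s,d}$. Both follow by standard arguments \cite{ST,BCCGNSU}, which we recall.

For $d\geq2$, at least $s$ hyperplanes of the form $j_i=\text{constant}$ are needed to cover $\Omega_{s,d}$. This is clear when $s=1$ or $d=2$, and we use induction on $s+d$. If the hyperplane $j_1=0$ is used, the other hyperplanes cover the part with $j_1\geq1$, a translate of $\Omega_{s-1,d}$. If it is not used, the hyperplanes with $i\geq2$ cover the part with $j_1=0$, a copy of $\Omega_{s,d-1}$.

Now let $U_i\subset\BC[x]/(x^s)$ have total codimension less than $s$. Exactly $\codim U_i$ of the integers $0,\dots,s-1$ fail to be the order of vanishing at $x=0$ of an element of $U_i$. By the previous paragraph there are $f_i\in U_i$ whose orders sum to $s-1$. Then $P_{s,d}(f_1,\dots,f_d)\neq0$. Hence $\SR(P_{s,d})=s$.

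Finally, each factor of $P_{s,d}^{\boxtimes N}$ has a basis indexed by $\{0,\dots,s-1\}^N$. In every nonzero term, at least one of the $d$ indices has coordinate sum at most $N(s-1)/d$. For $0<\gamma\leq1$, the number of indices with this property is at most
$$\gamma^{-N(s-1)/d}(1+\gamma+\cdots+\gamma^{s-1})^N.$$
Therefore $\SR(P_{s,d}^{\boxtimes N})\leq d\,\Gamma_{s,d}^N$. \qed

\section{Restrictions}\label{restrpf}

Throughout this section $K$ is infinite. Outline of the proof: in \S\ref{imagesect} we prove Proposition \ref{imageprop}. In \S\ref{famsect} we bound the dimension of the set of linear forms swept out by a family of zero blocks. In \S\ref{hypsect} we combine the two to treat one hyperplane, and in \S\ref{flagsect} we iterate.

\subsection{Proof of Proposition \ref{imageprop}}\label{imagesect}
Let $\aaa,\bbb,\ccc$ be the dimensions of $A,B,C$. The image of the differential of $\mu$ at $(b,c)$ is $\mu(B,c)+\mu(b,C)$. Let $\delta$ be its maximal dimension, and let $\mathcal U\subset B\times C$ be the open set where $\delta$ is attained. The annihilators of these images form a vector bundle
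$$\mathcal N=\{(a,b,c)\mid (b,c)\in\mathcal U,\ T(a,b,\cdot)=0,\ T(a,\cdot,c)=0\}$$
of rank $\aaa-\delta$ over $\mathcal U$, defined over $K$. Thus $\mathcal N$ is irreducible of dimension $\aaa+\bbb+\ccc-\delta$, and its $K$-points are dense.

Let $X$ be the closure of the projection of $\mathcal N$ to the first factor. It is irreducible and its $K$-points are dense. Let $r$ be the maximal rank of $T(a)$ on $X$. The fiber of $\mathcal N$ over a general $a\in X$ lies in the product of the left and right kernels of $T(a)$. Hence
$$\aaa+\bbb+\ccc-\delta\leq\dim X+(\bbb-r)+(\ccc-r),$$
that is, $\codim X+2r\leq\delta$. By Lemma \ref{flanders}, $\SR(T)\leq\delta$. \qed

\subsection{Families of zero blocks}\label{famsect}
In this subsection we work over $\overline K$, and $T$ has any order. For $J\geq1$ define
$$\mu_J:(V_2\times\cdots\times V_d)^J\to V_1^*,\qquad (u^1,\dots,u^J)\mapsto\sum_{k=1}^JT(\cdot,u^k).$$
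If $U=(U_1,\dots,U_d)$ is a zero block, then $\mu_J$ maps $(U_2\times\cdots\times U_d)^J$ into $U_1^\perp$. Call $U$ {\it $J$-full} if the differential of this restricted map is surjective onto $U_1^\perp$ at some point. In that case the restricted map is dominant. By Chevalley's theorem, the condition that $U$ is a $J$-full zero block of $T$ is constructible in $(T,U)$.

\begin{lemma}\label{sweeplem}
Fix $J$ and $t_1,\dots,t_d$. The union of the spaces $U_1^\perp$, taken over all $J$-full zero blocks with $\codim U_i=t_i$, has dimension at most $t_1+J(t_2+\cdots+t_d)$.
\end{lemma}

\begin{proof}
It suffices to treat an irreducible locally closed family $\mathcal Z$ of such blocks. Let $Y$ be the closure of the union of the spaces $U_1^\perp$ for $U\in\mathcal Z$. Let $Q$ be the closure of the union of the spaces $(U_2\times\cdots\times U_d)^J$. Both are irreducible, being closures of images of vector bundles over $\mathcal Z$. By fullness, $\mu_J:Q\to Y$ is dominant.

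A general point $u\in Q$ lies in $(U_2\times\cdots\times U_d)^J$ for some $U\in\mathcal Z$. This linear space maps into $U_1^\perp$, which has dimension $t_1$. So the fiber of $Q\to Y$ through $u$ has dimension at least $J\sum_{i\geq2}\dim U_i-t_1$ at $u$. Therefore
$$\dim Y\leq J\sum_{i\geq2}\dim V_i-\Big(J\sum_{i\geq2}\dim U_i-t_1\Big)=t_1+J\sum_{i\geq2}t_i.\qedhere$$
\end{proof}

\begin{definition}
Let $n=\dim V_1$. A form $\alpha\in V_1^*$ is {\it exceptional} for $T$ if $\alpha\in U_1^\perp$ for some $J$-full zero block $U$, where $J\leq n$ and the codimensions $t_i$ of the $U_i$ satisfy
$$t_1+J(t_2+\cdots+t_d)<n.$$
Exceptional forms on the other factors are defined in the same way.
\end{definition}

The set of pairs $(T,\alpha)$ with $\alpha$ exceptional for $T$ is constructible. For each $T$, the exceptional forms are not dense in $V_1^*$, by Lemma \ref{sweeplem}.

\subsection{Hyperplanes}\label{hypsect}

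\begin{lemma}\label{hyplem}
Let $T$ be a tensor over $K$ of slice rank $s$, and let $n=\dim V_1$. Assume either that $d=3$ and $n>s$, or that $n>\lfloor(s+1)^2/4\rfloor$. If $\alpha\in V_1^*$ is nonzero and not exceptional, then replacing $V_1$ by $\ker\alpha$ does not change the slice rank.
\end{lemma}

\begin{proof}
Suppose the restriction has a zero block $U$ of codimension at most $s-1$. Then $U$ is a zero block of $T$ of codimension at most $s$, hence exactly $s$, and $\alpha\in U_1^\perp$. Let $t_i$ be the codimension of $U_i$ in $V_i$. Note that $t_1\geq 1$.

The tensor $T$ induces a tensor
$$\varphi:(V_1/U_1)\times U_2\times\cdots\times U_d\to K.$$
A zero block of $\varphi$ of codimension $t$ gives a zero block of $T$ of codimension $t+t_2+\cdots+t_d$. Since $U$ has the least possible codimension, $\SR(\varphi)=t_1$.

If $d=3$, Proposition \ref{imageprop} applied to $\varphi$ shows that $U$ is $1$-full. When $n>s=t_1+t_2+t_3$, this makes $\alpha$ exceptional, a contradiction.

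In any order, the forms $T(\cdot,u)$ with $u\in U_2\times\cdots\times U_d$ span $U_1^\perp$, because otherwise $U_1$ could be enlarged. Choose $u^1,\dots,u^{t_1}$ giving a basis. Rescaling one entry of each $u^k$ shows that the differential of $\mu_{t_1}$ at this point is surjective onto $U_1^\perp$. So $U$ is $t_1$-full. As
$$t_1+t_1(s-t_1)\leq\lfloor(s+1)^2/4\rfloor,$$
the form $\alpha$ is exceptional under the second hypothesis as well.
\end{proof}

\subsection{Proof of Theorem \ref{restrthm} and Theorem \ref{higherthm}(I)}\label{flagsect}
Let $\mathcal B$ be the variety of tuples of ordered bases of $V_1,\dots,V_d$. Given a point of $\mathcal B$, pass to subspaces of the prescribed dimensions in a fixed sequence of steps. Each step discards the last remaining basis vector in one factor. It thus replaces that factor, of current dimension $n$, by the kernel of a coordinate form $\alpha$.

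For each step, consider the set of points of $\mathcal B$ where $\alpha$ is exceptional for the current tensor. This set is constructible, and we claim it is not dense. Let $GL_n$ act on $\mathcal B$ by changing the $n$ remaining basis vectors of the factor in question. Along an orbit the current tensor is fixed, while $\alpha$ runs over all nonzero forms. So our set is dense in no orbit. A dense constructible set contains a nonempty open set, and is therefore dense in some orbit. This proves the claim.

Hence there is a nonempty open set $\mathcal B^\circ\subset\mathcal B$ on which no step uses an exceptional form. Its image contains a nonempty open subset of the product of Grassmannians. The fiber of $\mathcal B$ over a $K$-point is open in an affine space over $K$, so every $K$-point of that subset lifts to a $K$-point of $\mathcal B^\circ$.

Carry out the steps at such a point. In the situation of Theorem \ref{higherthm}(I), every step has $n>\lfloor(s+1)^2/4\rfloor$, so Lemma \ref{hyplem} shows that the slice rank never changes.

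Now let $d=3$, and consider a step where the current slice rank is $s$. If $n>s$, the slice rank is unchanged by Lemma \ref{hyplem}. If $n=s$, it becomes $n-1$, because it drops by at most one and is bounded by the dimension of each factor. In both cases the new slice rank is $\min\{s,n-1\}$. Theorem \ref{restrthm} follows. \qed

\section{Additional Examples}\label{exsect}

Both examples exploit the singularity of skew-symmetric matrices of odd size.

\subsection{Proof of Theorem \ref{higherthm}(II)}
Let $L=K^5$ and $E=K^9$. Let $D$ be the diagonal tensor of order $d-3\geq2$ on $E$, which has slice rank nine by Example \ref{diagex}. Put
$$V_1=\Lambda^2L^*,\qquad V_2=V_3=V_4=L\oplus E,\qquad V_5=\cdots=V_d=E.$$
For $\omega\in V_1$, $(x_i,y_i)\in V_i$ with $i=2,3,4$, and $z\in V_5\times\cdots\times V_d$, define
$$T=\omega(x_3,x_4)D(y_2,z)+\omega(x_4,x_2)D(y_3,z)+\omega(x_2,x_3)D(y_4,z).$$

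For each hyperplane $M\subset L$, the subspaces
$$U_1=(\Lambda^2M)^\perp,\qquad U_2=U_3=U_4=M\oplus E,\qquad U_5=\cdots=U_d=E$$
form a zero block of codimension $6+3=9$. Every $\alpha\in V_1^*=\Lambda^2L$ has rank at most four, so it lies in $\Lambda^2M$ for some $M$. Thus every hyperplane of $V_1$ contains one of the spaces $U_1$, and restricting to it gives slice rank at most eight. Since $\dim V_1=10$, it remains to show that $\SR(T)\geq9$.

Suppose $U$ is a zero block of codimension at most eight. For $i=2,3,4$, let $M_i$ be the projection of $U_i$ to $L$ and let $E_i=U_i\cap E$. Then $\codim U_i=\codim M_i+\codim E_i$. Since $\SR(D)=9$, the tensor $D$ is nonzero on $E_2\times U_5\times\cdots\times U_d$. Taking $x_2=0$ and $y_2\in E_2$, we see that $U_1$ annihilates $M_3\wedge M_4$. The same holds for the other two pairs.

Let $p\geq q$ be the two largest of the dimensions of $M_2,M_3,M_4$. If subspaces of dimensions $p$ and $q$ meet in dimension $k$, their wedge product has dimension $pq-\binom{k+1}2$. As $k\leq q$, the codimension of $U$ is at least
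$$pq-\binom{q+1}2+15-p-2q.$$
If $q=0$ this is at least ten. If $q\geq1$ it equals
$$9+(p-q)(q-1)+\tfrac12(q-3)(q-4),$$
which is at least nine. Either way we have a contradiction. \qed

\subsection{Images in order four}
The following example shows that our proof of Theorem \ref{restrthm} does not extend to Question \ref{fourq}.

\begin{example}
Let $V_1=V_2=(\BC^3)^3$ and $V_3=V_4=(\BC^9)^3$. Define $q:V_3\times V_4\to\BC^3$ by $q(y,z)=(y_1\cdot z_1,\ y_2\cdot z_2,\ y_3\cdot z_3)$, and put
$$T(a,b,y,z)=\sum_{i=1}^3a_i\cdot(q(y,z)\times b_i).$$
The image of $\mu_1$ consists of triples of coplanar vectors, so it has dimension at most eight. We claim $\SR(T)=9$.

Suppose $U$ is a zero block of codimension at most eight. Every nonzero linear combination of the components of $q$ has rank at least nine, so $q(U_3\times U_4)$ spans $\BC^3$. Let $R_k$ act on $V_2$ by taking the cross product of the $k$-th unit vector with each $b_i$. Then $U_1$ annihilates $F=\sum_kR_kU_2$.

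We have $\sum_kR_k^*R_k=\sum_kR_kR_k^*=2\Id$. Let $\Pi$ and $\Pi'$ be the orthogonal projections onto $U_2$ and $F$. In the Hilbert-Schmidt norm,
$$2\dim U_2=\sum_k\|\Pi'R_k\Pi\|^2\leq\sum_k\|\Pi'R_k\|^2=2\dim F.$$
Hence $\codim U_1+\codim U_2\geq9$, a contradiction.
\end{example}

\end{document}
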